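\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Renormalisability of the Electroweak Theory with Massive W Z Fields and Massive Quarks and Leptons when the Constraints Are Imposed after the Fermion Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SU$_L$(2)$\times$U$_Y$(1) theory with W Z masses and chiral fermion masses but no Higgs boson. We first show that the quantization of Yang, Li, Deng and Chen is not renormalisable as they claimed, because the Z propagator has a one loop divergence which none of their counterterms cancels. We also show that no local power counting renormalisable Lagrangian with ordinary fermion fields has the tree amplitudes of this theory, even if unitarity is given up. We then impose the constraint conditions caused by the mass terms after the fermion fields have been integrated out. The resulting theory has a nilpotent BRST symmetry and retains all the tree amplitudes and the one loop contributions of closed fermion lines. We find the general form of its divergences and prove that it is renormalisable to all orders, for any number of generations with arbitrary Dirac mass matrices. Two parameters suffice in addition to the gauge couplings and the masses. Unitarity is not restored.
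\end{abstract}

\begin{center}{\bf I.\ \ Introduction}\end{center}

A non-Abelian gauge field can be given a mass without a Higgs boson and without losing renormalisability, at the price of unitarity. The basic example is the Curci--Ferrari model [1--3]. It has been written in a superspace [4,5] and in a gauge invariant form with a constrained Stueckelberg field [6,7], and has been proved renormalisable in these forms. Massive fermions have been included [7,8], but they are vector-like, so their mass term is gauge invariant. In the electroweak theory of Glashow [9] a fermion mass term is not invariant. The usual quantization of that theory needs new counterterms at each loop order [10,11]. Imposing all the field equations with Lagrange multipliers avoids this growth by removing every graph beyond one loop [12].

Yang, Li, Deng and Chen [13], extending Ref.~[14], proposed to impose only the constraint conditions which follow from the mass terms. They treated the electron and its neutrino and concluded that the theory is renormalisable. We will show that this conclusion fails at one loop. We will also show that the failure cannot be repaired within ordinary power counting, whatever auxiliary fields are added. That argument uses the high energy bound of Refs.~[15]. Fermion masses are known to violate the bound in processes with longitudinal bosons [16], but such processes violate it in the renormalisable Curci--Ferrari model as well. We therefore use a process with fermions only.

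The main purpose of the present paper is to construct a theory which does have the properties sought in Ref.~[13]. We will integrate over the fermions first and impose the constraints afterwards. This leaves the classical theory unchanged and keeps gauge boson loops and closed fermion lines at every order. The matter fields may be any number of generations of quarks and leptons, with colour interactions and arbitrary Dirac masses and mixing. We will prove that all ultraviolet divergences are removed, with BRST invariance intact, by redefining the fields, the gauge couplings, the W and Z masses, the fermion mass matrices and two further constants. To our knowledge no such result has been established for fermion masses that break a non-Abelian gauge symmetry.

We will use the superfields of Parisi and Sourlas [17] with the curved measure of Refs.~[4,5]. The vanishing of closed superfield loops was used by Serreau and Tissier [5] for the pure gauge theory, and theirs is the construction closest to ours. Taking a stationary point after a fermion integration is familiar from the $1/N$ expansion [18]. The new step is a power counting formula which shows that, with this order of operations, the couplings of negative dimension are always compensated by positive powers of the masses.

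Section II gives the constraint conditions and the two negative results. The quantization is defined in section III and its renormalisability is proved in section IV. Section V contains concluding remarks, including the limitations of the result.

\begin{center}{\bf II.\ \ Constraint Conditions and the Fermion Mass Term}\end{center}

Let $V^A_\mu$ stand for the gauge fields multiplied by their coupling constants, namely $gW_{a\mu}$, $g_1W_{y\mu}$ and $g_s$ times the gluon fields. The index $i$ will label the three factors of the gauge group, with couplings $g_{(i)}$ and field strengths $G_{i\mu\nu}$. The left-handed fermions $\psi_L$ are doublets with $Y=-1/2$ for leptons and $Y=1/6$ for quarks, and the right-handed fermions $\psi_R$ are arranged in the corresponding pairs. We introduce the Stueckelberg field $U=\exp(i\phi_a\tau_a/2)$. The electroweak gauge transformations are
\begin{equation}
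\psi_L\to e^{i\theta_a\tau_a/2+i\theta_yY}\psi_L,\quad
\psi_R\to e^{i\theta_y(Y+\tau_3/2)}\psi_R,\quad
U\to e^{i\theta_a\tau_a/2}Ue^{-i\theta_y\tau_3/2}.\tag{2.1}
\end{equation}
The electric charge $Q$ generates those with $\theta_1=\theta_2=0$ and $\theta_3=\theta_y$. It acts linearly on $\phi_a$. With $D_\mu=\partial_\mu+iV_\mu$ and $\omega_{a\mu}\tau_a/2=-iU^\dagger D_\mu U$, the Lagrangian is
\begin{align}
{\cal L}&={\cal L}_G+{\cal L}_U+\overline\psi{\cal D}\psi,\qquad
{\cal L}_G=-\sum_i\frac{1}{4g_{(i)}^2}G_{i\mu\nu}\cdot G_i^{\mu\nu},\tag{2.2}\\
{\cal L}_U&=\tfrac12F_W^2(\omega_1^2+\omega_2^2)+\tfrac12F_Z^2\,\omega_3^2,\tag{2.3}\\
\overline\psi{\cal D}\psi&=\overline\psi\,i\gamma^\mu D_\mu\psi-\overline\psi_LU{\bf m}\psi_R-\overline\psi_R{\bf m}^\dagger U^\dagger\psi_L .\tag{2.4}
\end{align}
The constants $F_W$ and $F_Z$ are not zero. The matrix ${\bf m}$ commutes with charge and colour, so it consists of four arbitrary matrices in generation space. For $U=1$ one has the theory with masses inserted by hand, with $M_W=gF_W$ and $M_Z=(g^2+g_1^2)^{1/2}F_Z$. The case of Ref.~[13] is $F_W=F_Z$, with an electron of mass $m$ and a massless neutrino.

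The field equations of $V$ and $\psi$ imply, by gauge invariance, the constraint conditions
\begin{equation}
\frac{\delta}{\delta\phi_a(x)}\int d^4y\,\big({\cal L}_U+\overline\psi{\cal D}\psi\big)=0 .\tag{2.5}
\end{equation}
At $U=1$ they are equations (2.16)--(2.18) of Ref.~[13]. The third one reads
\begin{equation}
F_Z^2\,\partial^\mu\omega_{3\mu}=\frac m2\,P,\qquad P=\overline e\,i\gamma_5e,\qquad
\omega_{3\mu}=(g^2+g_1^2)^{1/2}Z_\mu .\tag{2.6}
\end{equation}

In Ref.~[13] these conditions are imposed in the path integral by Lagrange multipliers $\lambda$. Hence (2.6) holds inside the Green functions of the original fields, and
\begin{gather}
p^\mu p^\nu\,i\!\int d^4x\,e^{ipx}\langle T\omega_{3\mu}(x)\omega_{3\nu}(0)\rangle=\frac{m^2}{4F_Z^4}\,\Pi(p^2),\tag{2.7}\\
\Pi(p^2)=i\!\int d^4x\,e^{ipx}\langle TP(x)P(0)\rangle .\notag
\end{gather}
At one loop $\Pi$ is the free electron loop. In $d=4-2\epsilon$ dimensions, with $D_1=k^2-m^2$ and $D_2=(k+p)^2-m^2$, one has
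\begin{equation}
\Pi(p^2)=2i\int\frac{d^dk}{(2\pi)^d}\,\frac{D_1+D_2-p^2}{D_1D_2}
=\frac{p^2-2m^2}{8\pi^2\epsilon}+\text{finite}.\tag{2.8}
\end{equation}
The free gauge field propagators of Ref.~[13] are transverse, so $\partial^\mu Z_\mu$ has a nonzero free contraction only with $\lambda$. A counterterm can therefore contribute to (2.7) at this order only if it is quadratic in $\lambda$. The renormalized action of Ref.~[13] has no such term, and the pole remains in the Z propagator. Its part proportional to $p^2$ would require the operator $(\partial_\mu\lambda)^2$, of dimension six. Thus the result of Ref.~[13] is false for every $m\ne0$.

The step that fails is the use of equation (4.22) of that paper, which sets to zero the derivatives of the vertex functional with respect to $\lambda$. That equation is obtained by restricting the classical fields. It is not an identity and does not exclude a divergent $\lambda\lambda$ vertex. The electron and neutrino alone also have a gauge anomaly [19], but this is a separate defect. Adding quarks removes the anomaly and only increases the coefficient of $p^2/\epsilon$.

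One may ask whether another choice of auxiliary fields would do better. Consider any local Lorentz invariant Lagrangian with finitely many fields, whose norms may have either sign. Suppose that dimensions $d_\alpha$ can be assigned to the fields so that, at large energy $E$ and fixed generic angles:
\begin{itemize}
\item[(a)] the propagator between the fields $\alpha$ and $\beta$ is $O(E^{d_\alpha+d_\beta-4})$;
\item[(b)] every interaction term has dimension at most four;
\item[(c)] the electron and positron wave functions of the field $\alpha$ are $O(E^{d_\alpha-1})$.
\end{itemize}
Conditions (a) and (b) express renormalisability by power counting. Condition (c) holds when the electron is described by spinor fields of dimension $3/2$. In a tree graph the dimensions $d_\alpha$ cancel between the vertices and the lines. There remains a power $4$ for each vertex, $-4$ for each internal line and $-1$ for each external line. Since the vertices outnumber the internal lines by one, a tree amplitude with six external electrons and positrons satisfies
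\begin{equation}
{\cal A}_6=O(E^{-2}).\tag{2.9}
\end{equation}

We now compute this amplitude from (2.2). It is gauge independent, and we use the Landau gauge, in which $\phi_3$ does not mix with $Z$. By conservation of charge and lepton number the graphs consist of three electron lines joined by two neutral boson lines. The couplings of $\phi_3$ follow from
\begin{equation}
\tfrac12F_Z^2(\partial\phi_3)^2-m\,e^{-i\phi_3/2}\,\overline e_Le_R-m\,e^{i\phi_3/2}\,\overline e_Re_L .\tag{2.10}
\end{equation}
Every graph obeys (a)--(c), and so (2.9), unless it contains the vertex $(m/8)\phi_3^2\,\overline ee$. In that case this vertex lies on one electron line, and each of the other two lines has a single Yukawa vertex.

Take all momenta as incoming, $p_j$ for the electrons and $q_j$ for the positrons. Choose all six helicities equal, so that each line selects $\overline e_Le_R$ at high energy. A line from $p$ to $q$ gives the spinor product $\langle pq\rangle$, and $(p+q)^2=\langle pq\rangle[qp]$ to leading order. We sum over the three positions of the quadratic vertex and over the pairings $\sigma$ of electrons with positrons. With $s_j=(p_j+q_{\sigma(j)})^2$ the result is, up to a phase,
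\begin{equation}
{\cal A}_6=\frac{m^3}{16F_Z^4}\sum_\sigma{\rm sgn}(\sigma)\,
\frac{s_1+s_2+s_3}{[q_{\sigma(1)}p_1][q_{\sigma(2)}p_2][q_{\sigma(3)}p_3]}+O(E^{-2}).\tag{2.11}
\end{equation}

The sum is homogeneous of degree $-1$ in $E$. To see that it does not vanish, continue it to complex momenta. Momentum conservation can be solved for $|p_1\rangle$ and $|p_2\rangle$, leaving all the other spinors free. Multiply the sum by $[q_1p_1][q_2p_2]$ and let $|q_1]\to|p_1]$ and $|q_2]\to|p_2]$. Only the identity pairing survives, and it gives $\langle p_3q_3\rangle\neq0$. By analyticity the sum is nonzero for generic physical momenta.

Therefore ${\cal A}_6$ is of order $E^{-1}$, in conflict with (2.9). For $m\neq0$ no Lagrangian satisfying (a)--(c) has the tree amplitudes of (2.2). In particular, adding a chiral mass as a soft term to a Curci--Ferrari Lagrangian changes the classical theory. We will keep the vertices of negative dimension and control the way in which they enter loops.

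\begin{center}{\bf III.\ \ Quantization and BRST Invariance}\end{center}

Let $z=(\zeta,\overline\zeta)$ be a pair of anticommuting coordinates, and define [4,5]
\begin{gather}
\int dz\,\big(h_0+\overline\zeta h_1+\overline h_1\zeta+\overline\zeta\zeta\,h_2\big)=h_0+h_2,\tag{3.1}\\
\delta(z,z')=(\overline\zeta-\overline\zeta{}')(\zeta-\zeta')(1-\overline\zeta\zeta).\notag
\end{gather}
One checks directly that
\begin{equation}
\int dz\,1=1,\qquad \int dz'\,\delta(z,z')h(z')=h(z),\qquad \delta(z,z)=0 .\tag{3.2}
\end{equation}
We let $\phi_a$ depend on $z$ as well as on $x$. Its components can be chosen so that
\begin{equation}
U(z)=\exp\Big\{\frac i2\tau_a\big(\overline\zeta C_a+\overline C_a\zeta+\overline\zeta\zeta\,\lambda_a\big)\Big\}\,U_0 .\tag{3.3}
\end{equation}
For any functional $H[U]$ one then has
\begin{equation}
\int dz\,H[U(z)]=H[U_0]+\lambda\cdot H'[U_0]-\overline C\cdot H''[U_0]\cdot C ,\tag{3.4}
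\end{equation}
where the primes are derivatives with respect to the parameters in the exponent of (3.3). In a path integral $\lambda$ imposes $H'=0$, and $C$, $\overline C$ supply the Jacobian. Perturbatively the result is $\exp(iH)$ evaluated at the stationary point.

If $H$ is the classical action (2.2), with fermion fields independent of $z$, the condition $H'=0$ is (2.5). In the gauge $U_0=1$ this is the prescription of Ref.~[13], apart from the additional condition which fixes the electromagnetic gauge. We choose instead the functional which results from the fermion integration,
\begin{equation}
H=\int d^4x\,\big({\cal L}_U-\overline\eta\,{\cal D}^{-1}\eta\big)+\hbar\,T[V,U],\qquad T=-i\,{\rm Tr}\ln{\cal D},\tag{3.5}
\end{equation}
where $\eta$ and $\overline\eta$ are the fermion sources. The constraint is now (2.5) with each fermion bilinear replaced by its average in the given fields $V$ and $U$.

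To define $T$ we use the following result of L\"uscher [20]. For a compact gauge group and an anomaly free multiplet of chiral fermions there is a lattice regularization which is exactly gauge invariant to all orders of perturbation theory. It admits scalar fields, treats the left- and right-handed fermions as separate fields, and meets the hypotheses of the lattice power counting theorem. Complete generations are anomaly free [19], so $T$ is gauge invariant. This regularization is understood in the proof below. We write the formulas in continuum notation, the passage to which is standard for the divergent parts [21].

The term with $\eta$ in (3.5) can be generated by fields $\psi(x,z)$ with the action $\int dz\int d^4x\,\overline\psi{\cal D}\psi$. Their determinant is one, since $\delta(z,z)=0$. We also include one more interaction, which will be needed as a counterterm. Define $\chi_a$ by $U^\dagger(x,z)U(x,z')=\exp(i\chi_a\tau_a/2)$ and put
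\begin{equation}
I_\kappa=\int d^4x\int dz\,dz'\,\big\{\kappa_W(\chi_1^2+\chi_2^2)+\kappa_Z\,\chi_3^2\big\}.\tag{3.6}
\end{equation}
The gauge transformations do not depend on $z$. They only rotate $\chi$ about the third axis, so $I_\kappa$ is invariant. Each $\chi_a$ vanishes at $z=z'$ and is therefore a combination of $\zeta-\zeta'$ and $\overline\zeta-\overline\zeta{}'$. It follows that
\begin{equation}
\chi_a\chi_b\chi_c=0 .\tag{3.7}
\end{equation}

We fix the Landau gauge with multipliers $b_A$ and ghosts $c^A$, $\overline c_A$. These fields and $V$ are independent of $z$. With $c$ and $V$ written as matrices, the BRST transformation is
\begin{align}
&\Delta V_\mu=-\partial_\mu c+i[c,V_\mu],\qquad \Delta c=ic^2,\qquad \Delta\overline c=b,\qquad\Delta b=0,\notag\\
&\Delta\psi=ic\,\psi,\qquad \Delta\overline\psi=i\overline\psi c,\qquad \Delta\phi_a=R^a_A(\phi)\,c^A ,\tag{3.8}
\end{align}
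where the vector fields $R_A$ generate the transformation (2.1) of $U$. It satisfies $\Delta^2=0$. The effective action is
\begin{align}
I_{\rm eff}={}&\int d^4x\,\big\{{\cal L}_G+b_A\,\partial^\mu V^A_\mu+\partial^\mu\overline c_A\,\Delta V^A_\mu\big\}\notag\\
&+\int dz\int d^4x\,\big\{{\cal L}_U+\overline\psi{\cal D}\psi\big\}+I_\kappa+\hbar\int dz\,T[V,U(z)] .\tag{3.9}
\end{align}
The terms with $b$ and $\overline c$ together equal $\Delta\int\overline c_A\partial^\mu V_\mu^A$, and all the others are gauge invariant. Hence $\Delta I_{\rm eff}=0$. The Jacobians for $\phi(z)$ and $\psi(z)$ are trivial by (3.2).

The Feynman graphs of (3.9) are those of (2.2) in the Landau gauge, together with the vertices of $I_\kappa$, multiplied by integrals over $z$. The propagators of $\phi$ and $\psi$ contain $\delta(z,z')$. All the vertices on an open fermion line therefore have the same $z$. Closed fermion lines come only from the last term of (3.9), and each of them also has a single $z$. Accordingly we call a {\it node} any of the following:
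\begin{itemize}
\item a vertex of ${\cal L}_U$;
\item one of the two halves of a vertex of $I_\kappa$, namely its part at $z$ or its part at $z'$;
\item a whole fermion line, open or closed, with all the vertices on it.
\end{itemize}
Each node carries one integration over $z$. The nodes and the internal $\phi$ lines form a graph, whose connected components we call {\it clusters}. Gauge boson lines and ghost lines are ignored in forming the clusters.

A cluster containing a cycle gives $\delta(z,z)=0$. Thus {\it every cluster of a nonvanishing graph is a tree}. In a tree cluster the $\delta$ functions leave one integration over $z$, which gives $1$ if the external fields do not depend on $z$.

For $\kappa_W=\kappa_Z=0$ and sources independent of $z$, the theory therefore consists of those ordinary graphs of (2.2) whose clusters are trees, each with its ordinary value. These include all tree graphs, all one loop graphs whose loop is a closed fermion line, and all graphs without internal $\phi$ lines. The first two classes are unchanged when $\kappa_W,\kappa_Z\neq0$, because $I_\kappa$ and its first variation vanish on fields independent of $z$. In particular the tree amplitudes, including (2.11), are exactly those of the theory with masses inserted by hand.

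\begin{center}{\bf IV.\ \ Renormalisability}\end{center}

From now on the fields and parameters are the renormalized ones. We add to (3.9) the source terms
\begin{equation}
\int d^4x\,\Big\{K^\mu_A\Delta V^A_\mu+L_A\Delta c^A+\int dz\,\big(k_a\Delta\phi_a+n\,\Delta\psi+n'\Delta\overline\psi\big)\Big\}.\tag{4.1}
\end{equation}
A vertex with $k$ is one more kind of node, and an open fermion line may now end on $n$ or $n'$. Let $\Gamma$ be the generating functional for the one particle irreducible vertex functions, and $\overline\Gamma=\Gamma-\int d^4x\,b_A\partial^\mu V^A_\mu$. Translations of $b$ and $\overline c$ in the path integral show that $\overline\Gamma$ is independent of $b$, and that it contains $\overline c$ and $K$ only through
\begin{equation}
\widehat K^\mu_A=K^\mu_A+\partial^\mu\overline c_A .\tag{4.2}
\end{equation}
The change of variables (3.8) gives the Slavnov--Taylor identity
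\begin{equation}
\overline\Gamma*\overline\Gamma=0,\qquad
H_1*H_2=\sum_q\int\frac{\delta H_1}{\delta K_q}\,\frac{\delta H_2}{\delta q}.\tag{4.3}
\end{equation}
Here $(q,K_q)$ runs over $(V,\widehat K)$, $(c,L)$, $(\phi,k)$, $(\psi,n)$ and $(\overline\psi,n')$, and the integral includes $dz$ for the last three pairs. Denote the tree part of $\overline\Gamma$ by $\overline I$. It is local, since $T$ is of order $\hbar$. The divergent part at one loop satisfies
\begin{equation}
\Lambda\,\overline\Gamma_{\rm div}\equiv\overline I*\overline\Gamma_{\rm div}+\overline\Gamma_{\rm div}*\overline I=0 .\tag{4.4}
\end{equation}
We will solve this equation without using the number of loops, so that the solution can be used again in the induction.

We rely on the usual theorem on the locality of counterterms [21,22]. When its subdivergences have been subtracted, an irreducible graph of superficial degree $\Omega$ has no ultraviolet divergence if $\Omega<0$. Otherwise its divergent part is a polynomial of degree at most $\Omega$ in the external momenta. This part can be found by expanding in the mass terms, with an infrared cutoff understood.

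We thus treat ${\bf m}$, $\kappa_W$, $\kappa_Z$ and all of ${\cal L}_U$ except the free kinetic terms of $\phi$ as vertices. The $\phi$ propagator is proportional to $1/(F^2p^2)$, where $F$ is $F_W$ or $F_Z$. The dimensions are
\begin{equation}
\begin{array}{c|ccccccccc}
 &\phi,\,c&V&\psi,\,\overline\psi&n,\,n'&\widehat K&k,\,L&{\bf m}&F^2&\kappa\\ \hline
\text{dimension}&0&1&3/2&5/2&3&4&1&2&4
\end{array}\tag{4.5}
\end{equation}
We call the total dimension of the factors ${\bf m}$, $F^{\pm2}$ and $\kappa$ in a graph its mass degree. By dimensional analysis, $\Omega$ is $4$ minus the mass degree minus the dimensions of the external fields and sources.

Give each node a weight, equal to the dimension of the parameters in it plus that of the external $\psi$, $\overline\psi$, $n$, $n'$ and $k$ attached to it. The dimension of $\kappa$ is shared equally between the two halves of its vertex. If $j$ is the number of mass vertices on a fermion line, the weights are
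\begin{equation}
\begin{array}{l|l}
\text{node}&\text{weight}\\ \hline
\text{vertex of }{\cal L}_U,\text{ or half of a vertex of }I_\kappa&2\\
\text{vertex with }k&4\\
\text{closed fermion line}&j\\
\text{open fermion line with }r=0,1,2\text{ ends on }n,n'&3+r+j
\end{array}\tag{4.6}
\end{equation}
Each internal $\phi$ line supplies a factor $F^{-2}$, and a tree has one line fewer than it has nodes. The weight of a cluster and the degree of a graph are therefore
\begin{align}
w&=2+\sum_{\rm nodes}(w_{\rm node}-2),\tag{4.7}\\
\Omega&=4-E_V-3E_{\widehat K}-4E_L-\sum_{\rm clusters}w ,\tag{4.8}
\end{align}
where $E_V$, $E_{\widehat K}$ and $E_L$ count external legs.

Two properties of (2.4) are now essential. First, $\phi$ couples to the fermions only at the mass vertices, so a fermion line with $j=0$ is a cluster by itself and has no $\phi$ legs. Second, only the mass vertices change the chirality, so $j$ is even on a closed line. A closed line with $j=0$ is thus an isolated cluster of weight zero. Every other node has weight at least $2$, and so {\it in every other cluster no term of the sum in} (4.7) {\it is negative}.

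Leave aside the clusters of weight zero. By (4.8) the weights of the remaining clusters of a divergent graph add up to at most $4$. The only node of weight $3$ is an open line with $r=j=0$, which is isolated. The complete list of possibilities is then as follows.
\begin{itemize}
\item[(1)] There is no cluster, or there is a single open line with $j=0$ and $r\le1$. These are graphs of the massless gauge theory. They contain no $\phi$, $k$ or mass parameter.
\item[(2)] There is one cluster, of weight $2$. The external fields are $\phi$ and $V$, and $\Omega=2-E_V$.
\item[(3)] There is one cluster, made of one node of weight $4$ and any number of nodes of weight $2$. The former is an open line with $r=0$ and $j=1$, a vertex with $k$, or a closed line with $j=4$. There is no external $V$, $\widehat K$ or $L$, and $\Omega=0$.
\item[(4)] There are two clusters of weight $2$. The only external field is $\phi$, and $\Omega=0$.
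\end{itemize}
The number of external $c$ is fixed by the ghost number. In particular no graph with two or more open fermion lines is superficially divergent. Each cluster carries a single $z$, and hence
\begin{align}
\overline\Gamma_{\rm div}={}&\Gamma_0+\int d^4x\,dz\,\Big\{B(\phi,V)+\big(\overline\psi_LN(\phi)\psi_R+{\rm h.c.}\big)+k_a\,\rho^a_A(\phi)\,c^A\Big\}\notag\\
&+\int d^4x\,dz\,dz'\;v\big(\phi(z),\phi(z')\big).\tag{4.9}
\end{align}
Here $\Gamma_0$ comes from class (1). It has dimension at most four and is invariant under constant gauge transformations. In each term of $B$ the number of derivatives plus the number of factors $V$ is at most two. The power series $N$, $\rho$ and $v$ contain no derivatives. The mass degrees of $B$, $N$, $\rho$ and $v$ are $2$, $1$, $0$ and $4$.

We next determine the terms with sources. The gauge propagator is transverse, so a graph in which an external $c$ enters a vertex $\partial^\mu\overline c\,[c,V_\mu]$ contains the momentum of that $c$ as a factor [23]. If $\Omega=0$ such a graph has no overall divergence. The external $c$ may instead enter a source vertex. But the vertices $\widehat KVc$, $Lcc$, $nc\psi$ and $n'\overline\psi c$ then have only one internal line, which is impossible in an irreducible loop graph. Thus these four structures have no divergence, and the only source term in $\Gamma_0$ is
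\begin{equation}
\sum_i\beta_i\int d^4x\,\widehat K_i^\mu\cdot\partial_\mu c_i .\tag{4.10}
\end{equation}
The same reasoning applies to the vertex $k_aR^a_Ac^A$ when $c$ points along $Q$, since $R_Q$ is linear in $\phi$. It also applies to the colour directions, for which $R_A=0$. Therefore
\begin{equation}
\rho_Q=0,\qquad \rho_{\rm colour}=0 .\tag{4.11}
\end{equation}

For a vector field $X_a(\phi)$ define the operators
\begin{align}
{\cal N}_i&=\int d^4x\,\Big(V_i\cdot\frac{\delta}{\delta V_i}-\widehat K_i\cdot\frac{\delta}{\delta\widehat K_i}\Big),\notag\\
{\cal N}_X&=\int d^4x\,dz\,\Big(X_a\frac{\delta}{\delta\phi_a}-k_a\frac{\partial X_a}{\partial\phi_b}\frac{\delta}{\delta k_b}\Big).\tag{4.12}
\end{align}
They generate substitutions which preserve the identity (4.3), so ${\cal N}_i\overline I$ and ${\cal N}_X\overline I$ satisfy (4.4). Both have the form (4.9). Their source terms are $\widehat K_i\cdot\partial c_i$ and $k_a[X,R_A]^ac^A$ respectively, where the bracket is the commutator of vector fields. Subtracting $\sum_i\beta_i{\cal N}_i\overline I$ removes (4.10). If $[R_A,R_B]=f_{AB}{}^CR_C$, the terms of (4.4) linear in $k$ then give
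\begin{equation}
[R_A,\rho_B]+[\rho_A,R_B]=f_{AB}{}^C\rho_C .\tag{4.13}
\end{equation}

To solve this equation put $R'_A=R_A+t\rho_A$ and work to first order in $t$. By (4.13) the $R'_A$ obey the same commutation relations as the $R_A$. Both sets therefore define actions of the gauge group on $\phi$, as formal power series. By (4.11) the subgroup generated by charge and colour fixes the point $\phi=0$ in both actions. Acting on this point thus gives two maps from the coset space to the space of $\phi$, each compatible with the corresponding group action. Use the SU(2) parameters as coordinates on the coset space. The map for $R_A$ is then the identity, so that for $R'_A$ has the form $\phi\to\phi-tX(\phi)$, and it carries $R_A$ into $R'_A$. To first order this says
\begin{equation}
\rho_A=[X,R_A],\qquad\text{and in particular}\qquad [X,R_Q]=0 .\tag{4.14}
\end{equation}
The coefficients of $X$ are linear in those of $\rho$ and have mass degree zero.

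After ${\cal N}_X\overline I$ has also been subtracted, the remainder contains no sources or ghosts, and (4.4) says that it is gauge invariant. Its parts of different mass degree are separately invariant. We keep the letters $B$, $N$ and $v$ for them and drop constants and total derivatives.

The part of degree zero is an invariant polynomial in $V$, $\psi$ and $\overline\psi$ of dimension at most four. It is a combination of the three terms of ${\cal L}_G$ and of the covariant kinetic terms of the chiral multiplets.

The parts with $B$ and $N$ contain a single $z$ and are determined by their values on fields independent of $z$. Such a field $U$ can be transformed to $1$. At $U=1$ the integral of $B$ is a mass term for the vector fields, invariant under local electromagnetic and colour transformations. Hence $B$ is a combination of $\omega_1^2+\omega_2^2$ and $\omega_3^2$. Likewise $N(\phi)=UN(0)$, where $N(0)$ commutes with charge and colour and so has the same form as ${\bf m}$.

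For the last part, (3.7) gives the exact expansion
\begin{equation}
v=v_0(U)+v_a(U)\chi_a+v_{ab}(U)\chi_a\chi_b,\qquad U=U(z),\tag{4.15}
\end{equation}
with $v_{ab}$ symmetric. The exchange of $z$ and $z'$ reverses $\chi$. Under the integrals the linear term therefore equals $\frac12\{v_a(U(z))-v_a(U(z'))\}\chi_a$, which is quadratic in $\chi$ and can be included in $v_{ab}$. Invariance on fields independent of $z$ makes $v_0$ a constant. On the fields $U(z)=U_0\exp(i\overline\zeta\zeta\,\ell_a\tau_a/2)$ one has
\begin{equation}
\int dz\,dz'\,v_{ab}(U)\chi_a\chi_b=-2\,v_{ab}(U_0)\,\ell_a\ell_b .\tag{4.16}
\end{equation}
The SU(2) transformations move $U_0$ transitively and leave $\ell$ unchanged, so $v_{ab}$ is constant. The U(1) transformations rotate $\ell$ about the third axis, so $v_{ab}$ is diagonal with $v_{11}=v_{22}$. This part thus has the form (3.6).

Finally let ${\cal N}_\psi$ generate the rescaling of each chiral multiplet by its own constant, with the inverse rescaling of $n$ and $n'$. The fermion kinetic terms found above equal ${\cal N}_\psi\overline I$ up to a mass term. Collecting the results, one gets
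\begin{equation}
\overline\Gamma_{\rm div}=\Big\{\sum_i\beta_i{\cal N}_i+{\cal N}_\psi+{\cal N}_X+\sum_u\alpha_u\frac{\partial}{\partial u}\Big\}\,\overline I ,\tag{4.17}
\end{equation}
where $u$ runs over the real parameters in
\begin{equation}
g_{(i)}^{-2},\qquad F_W^2,\qquad F_Z^2,\qquad{\bf m},\qquad\kappa_W,\qquad\kappa_Z .\tag{4.18}
\end{equation}
Each $\alpha_u$ has the same mass degree as $u$.

As a check, consider the electron loop which spoiled (2.7). By (2.10) the graph with two Yukawa vertices gives $\frac12(m/2)^2\phi_3\Pi\phi_3$. The graph with one quadratic vertex gives $(m/8)\phi_3^2\langle\overline ee\rangle$, and the pole of $\langle\overline ee\rangle$ is $m^3/(4\pi^2\epsilon)$. Using (2.8), one finds that the terms without derivatives cancel. What remains is
\begin{equation}
\frac{m^2}{32\pi^2\epsilon}\int d^4x\int dz\;\tfrac12\big(\partial\phi_3(x,z)\big)^2 ,\tag{4.19}
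\end{equation}
which renormalizes $F_Z^2$. With the order of operations of Ref.~[13] each Yukawa vertex has its own $z$. The same loop then gives $\big(\partial\int dz\,\phi_3\big)^2$, which contains $(\partial\lambda_3)^2$ and is not a term of the action.

The one loop divergence (4.17) is cancelled by writing the whole action, including $T$ and (4.1), in terms of the bare quantities
\begin{align}
&V_i^{[0]}=Z_iV_i,\qquad (K,\overline c,b)_i^{[0]}=Z_i^{-1}(K,\overline c,b)_i,\qquad c^{[0]}=c,\qquad L^{[0]}=L,\notag\\
&(\psi,\overline\psi)^{[0]}=Z_\psi(\psi,\overline\psi),\qquad (n,n')^{[0]}=Z_\psi^{-1}(n,n'),\notag\\
&\phi^{[0]}=\phi-X(\phi),\qquad k_a^{[0]}\,\frac{\partial\phi_a^{[0]}}{\partial\phi_b}=k_b,\qquad u^{[0]}=u-\alpha_u .\tag{4.20}
\end{align}
Here $Z_i=1-\beta_i$, and $1-Z_\psi$ is the constant which ${\cal N}_\psi$ assigns to the multiplet. The change in $\hbar T$ is of order $\hbar^2$. The nonlinear redefinition of $\phi$ is of the kind known from the two dimensional $\sigma$ model [24]. It is a change of variables and adds no parameter to (4.18).

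We now proceed by induction. Assume that a substitution of the form (4.20) makes $\Gamma$ finite through order $\hbar^l$. Assume also that the factors $Z$ are independent of the mass parameters, that $X$ has mass degree zero and commutes with $R_Q$, and that each $u^{[0]}$ has the mass degree of $u$. The vertices of the bare action are then of the same kinds as before and have the weights (4.6). The field $\phi$ still couples to fermions only at vertices which change the chirality. The vertex $k\,R_Q\,c$ is still linear in $\phi$, and the vertex $\partial\overline c\,[c,V]$ is unchanged. Thus the arguments for (4.7)--(4.11) apply to graphs containing counterterms.

It must also be verified that these counterterms subtract exactly the subdivergences of the nonvanishing graphs. The factors $Z_\psi$ change $T$ only by a constant, so closed fermion lines may be given the same counterterms as open ones. Now let $\gamma$ be an irreducible subgraph of a graph $G$. A cycle in a cluster of $\gamma$ produces a cycle in a cluster of $G$. Hence the clusters of $\gamma$ are trees whenever $G$ does not vanish, and a divergent $\gamma$ belongs to the list (1)--(4).

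Conversely, take any $\gamma$ in this list. It has at most one open fermion line, so distinct nodes of $\gamma$ lie in distinct nodes of $G$. Replacing $\gamma$ by its counterterm contracts each cluster of $\gamma$, which is a tree, to one node. This neither creates nor removes a cycle, and by (3.2) it does not change the integral over the variables $z$. The graph and its counterterm graph therefore have the same $z$ factor, and the subtraction proceeds as in an ordinary theory. The divergent part of order $\hbar^{l+1}$ is consequently local and has the form (4.9).

The substitution (4.20) preserves (4.2) and (4.3). If $\overline\Gamma_s$ is the part of order $\hbar^s$, the terms of order $\hbar^{l+1}$ in (4.3) give
\begin{equation}
\Lambda\overline\Gamma_{l+1}=-\sum_{s=1}^{l}\overline\Gamma_s*\overline\Gamma_{l+1-s} .\tag{4.21}
\end{equation}
The right side is finite. Hence $\overline\Gamma_{l+1,\rm div}$ satisfies (4.4) and is given by (4.17), with coefficients of order $\hbar^{l+1}$. Adding these coefficients to those already present in (4.20) changes $\Gamma$ at this order by $-\overline\Gamma_{l+1,\rm div}$ and leaves the lower orders unchanged. The new contributions to the factors $Z$ come from class (1), the new $X$ satisfies (4.14), and the new $\alpha_u$ have the required mass degrees. All the assumptions are thus reproduced at order $\hbar^{l+1}$.

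This proves that the theory (3.9) is renormalisable to all orders, with the Slavnov--Taylor identity preserved and with no parameters other than (4.18).

\begin{center}{\bf V.\ \ Concluding Remarks}\end{center}

We have shown that the renormalisability of the electroweak theory without a Higgs boson depends on the stage at which the constraint conditions are imposed. Imposed before the fermion integration, as in Ref.~[13], they leave a one loop divergence in the Z propagator. Imposed after it, they give a BRST invariant theory with the same tree amplitudes which is renormalisable to all orders, for complete generations with arbitrary Dirac masses and mixing.

Three features of the result deserve mention. (1) The couplings of negative dimension are still present, as section II requires. They need no independent counterterms because, in a tree cluster, each further factor $F^{-2}$ comes with a further node of weight at least $2$. (2) The counterterms of the gauge couplings come from class (1) alone. In a mass independent scheme their $\beta$ functions are therefore, to all orders, those of the massless gauge theory without scalars. (3) In the usual quantization of (2.2) a cluster may have $h$ independent cycles, and (4.7) then acquires the term $-2h$. The unbounded degrees of divergence of that theory [10,11] are thus due entirely to cycles which pass through a $\phi$ line and avoid the gauge boson and ghost lines.

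The result has definite limits. It is perturbative and concerns ultraviolet divergences. The last term of (3.9) is a fermion determinant under the integral over $z$, so the action is not local, although all its renormalizations are. If this term is omitted the action is local and the same proof applies, but closed fermion lines are lost. Above all, unitarity is not restored. For $g_1=0$, ${\bf m}=0$, $\kappa_W=\kappa_Z=0$ and $F_W=F_Z$, the constraint is solved by $U=1$ for every transverse gauge field, and one recovers the Curci--Ferrari model in the Landau gauge, which is not unitary [1,2]. The theory is therefore no substitute for the standard model, whose Higgs boson has been observed. It shows that the classical theory with chiral fermion masses, BRST invariance and a finite set of renormalized parameters can be had together without that boson.

\begin{center}{\large\bf References}\end{center}
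\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item G. Curci and R. Ferrari, Nuovo Cim. {\bf A32}, 151 (1976); {\bf A35}, 1 (1976).
\item J. de Boer, K. Skenderis, P. van Nieuwenhuizen and A. Waldron, Phys. Lett. {\bf B367}, 175 (1996), hep-th/9510167.
\item R. Delbourgo, S. Twisk and G. Thompson, Int. J. Mod. Phys. {\bf A3}, 435 (1988).
\item M. Tissier and N. Wschebor, Phys. Rev. {\bf D79}, 065008 (2009), arXiv:0809.1880.
\item J. Serreau and M. Tissier, Phys. Lett. {\bf B712}, 97 (2012), arXiv:1202.3432.
\item M. A. L. Capri et al., Phys. Rev. {\bf D94}, 065009 (2016), arXiv:1606.06601.
\item M. A. L. Capri, S. P. Sorella and R. C. Terin, arXiv:1909.07927.
\item R. E. Browne and J. A. Gracey, hep-th/0206111; S. Cabrera, M. Pel\'aez and M. Tissier, arXiv:2603.08460.
\item S. L. Glashow, Nucl. Phys. {\bf 22}, 579 (1961).
\item T. Appelquist and C. Bernard, Phys. Rev. {\bf D22}, 200 (1980); A. C. Longhitano, Phys. Rev. {\bf D22}, 1166 (1980).
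\item D. Bettinelli, R. Ferrari and A. Quadri, Int. J. Mod. Phys. {\bf A24}, 2639 (2009); G. Buchalla, O. Cat\`a and C. Krause, Phys. Lett. {\bf B731}, 80 (2014).
\item F. A. Chishtie and D. G. C. McKeon, arXiv:1202.5939.
\item Ze-sen Yang, Xianhui Li, Weizhen Deng and Xiaolin Chen, {\it Renormalisability of the SU(2)$\times$U(1) Electroweak Theory with Massive W Z Fields and Massive Matter Fields}, arXiv preprint (March 2000).
\item Ze-sen Yang, Xianhui Li, Zhining Zhou and Yushu Zhong, hep-th/0003149.
\item C. H. Llewellyn Smith, Phys. Lett. {\bf B46}, 233 (1973); J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. {\bf D10}, 1145 (1974).
\item T. Appelquist and M. S. Chanowitz, Phys. Rev. Lett. {\bf 59}, 2405 (1987).
\item G. Parisi and N. Sourlas, Phys. Rev. Lett. {\bf 43}, 744 (1979).
\item D. J. Gross and A. Neveu, Phys. Rev. {\bf D10}, 3235 (1974).
\item C. Bouchiat, J. Iliopoulos and Ph. Meyer, Phys. Lett. {\bf B38}, 519 (1972).
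\item M. L\"uscher, JHEP {\bf 06}, 028 (2000), hep-lat/0006014.
\item T. Reisz, Commun. Math. Phys. {\bf 116}, 81 (1988); {\bf 117}, 79 (1988); Nucl. Phys. {\bf B318}, 417 (1989).
\item S. Weinberg, Phys. Rev. {\bf 118}, 838 (1960); J. C. Collins, {\it Renormalization}, Cambridge University Press, 1984.
\item J. C. Taylor, Nucl. Phys. {\bf B33}, 436 (1971).
\item E. Br\'ezin, J. Zinn-Justin and J. C. Le Guillou, Phys. Rev. {\bf D14}, 2615 (1976); J. Zinn-Justin, {\it Quantum Field Theory and Critical Phenomena}, Oxford University Press, 2002.
\end{enumerate}
\end{document}
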